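\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\IH}{I\!H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\cot@}{}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\Dur}{\DJ ur\dj evi\'c}
\usepackage[T1]{fontenc}

\begin{document}
\title[Universal Characteristic Classes]{Universal Characteristic Classes of Quantum Principal Bundles and Intersection Cohomology}
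\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the universal characteristic classes of quantum principal bundles, introduced by \Dur\ in 1995, for the braided exterior calculus. The structure group is any compact matrix quantum group. The first-order calculus is any inner bicovariant calculus whose braid group representations on invariant tensors are semisimple. The answer is the intersection cohomology of the symmetric powers of the plane, with coefficients in these representations. For a finite group it is the intersection cohomology of completed Hurwitz spaces. Odd-dimensional classes occur for dihedral groups and for $SU_q(2)$. For the transposition calculi on $S_3$, $S_4$ and $S_5$, the algebra of characteristic classes and the de Rham cohomology are determined completely.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a compact Lie group $G$, the characteristic classes of principal $G$-bundles are known in closed form: they are the invariant polynomials on the Lie algebra. Bott \cite{Bott} derived this from a spectral sequence converging to the cohomology of the classifying space. Its first term does not involve the exterior derivative of $G$, and it degenerates because it is concentrated in even dimensions.

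For a quantum structure group with a bicovariant calculus, \Dur\ \cite{D} defined an algebra $H(\daleth)$ of universal characteristic classes. It maps to the cohomology of the base of every quantum principal bundle equipped with a differential calculus, independently of the choice of a connection. In \cite{D2} it is related to quantum classifying spaces. In \cite{D} this algebra is described in low dimensions and for $U(1)$, and its computation in general is left open. No parity argument is available: odd-dimensional classes are constructed there, for a specially chosen higher-order calculus.

The purpose of this paper is to compute $H(\daleth)$ for the braided exterior calculus of Woronowicz \cite{W2}. The braid group $B_n$ acts on the invariant tensors of order $n$ over the space of left-invariant $1$-forms. This gives a local system $\cL_n$ on the configuration space of $n$ points in the plane, which is an open subset of $X_n=\Sym^n\C$. We prove that
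\begin{equation}\label{main}
H^k(\daleth)\cong\bigoplus_{n\geq0}\IH^k_c(X_n,\cL_n),
\end{equation}
where $\IH_c$ is intersection cohomology with compact supports. The hypotheses are that the calculus is inner and that the $\cL_n$ are semisimple. They hold for all bicovariant calculi on finite groups, and for the calculi attached to the irreducible representations of the Drinfeld--Jimbo groups. The summand with $k=2n$ consists of the braided invariant polynomials of degree $n$. The other summands have no classical counterpart.

The paper is arranged as follows. In Section 2 the complex $\daleth$ is filtered and replaced by an explicit cobar complex.

Section 3 contains the main construction. The symmetric powers $X_n$ are the cells of the projective space $\Sym^N\PP^1$. We glue their intersection complexes into a single complex of sheaves, and show that its cellular cochain complex is the cobar complex. The exterior derivative of the quantum group becomes the boundary map describing the escape of a point to infinity.

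In Section 4 we prove \eqref{main}. The role of Bott's parity argument is taken over by the rotations of the plane and the hard Lefschetz theorem.

Section 5 deals with finite groups, where the right-hand side of \eqref{main} is the intersection cohomology of completed Hurwitz spaces. For the transposition calculi on $S_3$, $S_4$ and $S_5$ we find that the de Rham cohomology and the universal classes are those of the Lie groups
$$U(2),\qquad S\bigl(U(2)\times U(3)\bigr),\qquad S\bigl(U(4)\times U(5)\bigr).$$
Up to isogeny, these are the compact forms of the groups that parametrize cubic, quartic and quintic rings \cite{Bh}. The de Rham cohomology of $S_3$ was computed in \cite{MR}, and the calculi on higher symmetric groups were studied in \cite{Maj}.

The last section concerns odd dimensions. For the braided exterior calculus $H^3(\daleth)$ vanishes \cite{D}. We identify $H^5(\daleth)$ with a parabolic cohomology group of the modular group. It is non-zero for the dihedral group of order $22$, and for all sufficiently large standard calculi on $SU_q(2)$.

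Several ideas come from elsewhere. The relation between braided exterior algebras (Nichols algebras) and intersection complexes on a fixed $X_n$ is due to Kapranov and Schechtman \cite{KS}, following Ellenberg, Tran and Westerland \cite{ETW}. It is our Lemma~\ref{lem:KS}, of which we include a short proof. Chang \cite{Ch} used this relation to compute the invariant cohomology of the Nichols algebra of $S_4$. His corresponding results for $S_5$ depend on a conjecture about an Igusa zeta function. These works do not involve the exterior derivative. Configuration spaces in which points may disappear go back to McDuff \cite{McD}, and the method of equivariantly perfect stratifications is that of Atiyah and Bott \cite{AB}.

We close the introduction by fixing the notation, which is essentially that of \cite{D}. Let $G$ be a compact matrix quantum group \cite{W1}, with Hopf algebra $\A$, coproduct $\phi$, counit $\epsilon$ and antipode $\kappa$. All $\A$-comodules are completely reducible. Hence the functor of invariants $(\,)^G$ and the cotensor product $\ct$ over $\A$ are exact.

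Let $\Gamma$ be a bicovariant first-order calculus whose left-invariant part $V=\Gamma_{inv}$ is finite-dimensional. No $*$-structure on $\Gamma$ is needed. The map $\pi(a)=\kappa(a^{(1)})da^{(2)}$ sends $\A$ onto $V$. The space $V$ carries a right $\A$-module structure $\circ$ and the adjoint coaction $\varpi(\vartheta)=\vartheta^{(0)}\otimes\vartheta^{(1)}$, which make it a Yetter--Drinfeld module:
\begin{equation}\label{YD}
\varpi(\vartheta\circ a)=\vartheta^{(0)}\circ a^{(2)}\otimes\kappa(a^{(1)})\vartheta^{(1)}a^{(3)}.
\end{equation}
The braiding is $\sigma(\eta\otimes\vartheta)=\vartheta^{(0)}\otimes\eta\circ\vartheta^{(1)}$. The braided antisymmetrizers factor as $A_{k+l}=(A_k\otimes A_l)A_{kl}$, where $A_{kl}$ is the signed sum of the positive braids that split $k+l$ letters into two ordered subsets of sizes $k$ and $l$. We put
$$\Lambda=\bigoplus_n\Lambda^n,\qquad \Lambda^n=V^{\otimes n}/\ker A_n,\qquad \Gamma^\vee=\A\otimes\Lambda.$$
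The braided exterior calculus $\Gamma^\vee$ is a differential graded Hopf algebra, in which
$$\vartheta a=a^{(1)}(\vartheta\circ a^{(2)}),\qquad \phi(\vartheta)=\varpi(\vartheta)+1\otimes\vartheta\qquad(\vartheta\in V).$$
Its cohomology is denoted by $H(G)$. A subscript $+$ indicates the part of positive degree.

\section{The Algebraic Framework}

We impose the following two conditions on the calculus.

\smallskip
(I) It is \emph{inner}: there is $\theta\in V^G$ with $\pi(a)=\theta\circ a-\epsilon(a)\theta$ for all $a\in\A$.

(S) For every $n$, the representation of $B_n$ on $L_n=(V^{\otimes n})^G$ is semisimple.
\smallskip

Condition (S) is not used before Section 4. The invariance of $\theta$ gives
\begin{equation}\label{theta}
\sigma(\eta\otimes\theta)=\theta\otimes\eta\quad(\eta\in V),\qquad \sigma(\theta\otimes x)=x\otimes\theta\quad(x\in L_n),
\end{equation}
where in the second formula $\theta$ is braided through all $n$ factors. In particular $\theta^2=0$ in $\Lambda$. The differential of $\Gamma^\vee$ is the graded commutator with $\theta$, because both are square-zero derivations and they agree on $\A$.

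\subsection{The Weight Filtration}

Let $\Omega$ be the free differential algebra on $V$. It is the tensor algebra on the letters $\vartheta$ and $d\vartheta$, of degrees $1$ and $2$. The formula $\widetilde\varpi(\vartheta)=\varpi(\vartheta)+1\otimes\vartheta$ extends to a differential coaction $\widetilde\varpi\colon\Omega\to\Omega\otimes\Gamma^\vee$. By definition \cite{D},
$$\daleth=\{w\in\Omega\mid\widetilde\varpi(w)=w\otimes1\}.$$

Give each letter $\vartheta$ or $d\vartheta$ \emph{weight} one, and give an $n$-form in $\Gamma^\vee$ weight $n$. We write $F^n$ for the part of weight at least $n$. This defines multiplicative filtrations of $\daleth$ and $H(\daleth)$, finite in each degree.

The differential of $\Omega$ preserves the weight, and $\widetilde\varpi$ does not lower it. The associated graded object $\Omega_0$ is the same differential algebra as $\Omega$. Its coaction is given by
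$$\vartheta\mapsto\varpi(\vartheta)+1\otimes\vartheta,\qquad d\vartheta\mapsto d\vartheta^{(0)}\otimes\vartheta^{(1)},$$
and $\Gamma^\vee$ is now taken with zero differential.

Let $E$ be a non-negatively graded differential comodule algebra over $\Gamma^\vee$. The spaces $E\ct\Gamma^\vee\ct\cdots\ct\Gamma^\vee\ct\C$, with $p$ copies of $\Gamma^\vee$, form a cosimplicial differential algebra. The cofaces are the coaction, the coproducts and the insertion of $1$ at the end. The codegeneracies are the counits. The normalized part is
$$C^p(E)=E\ct\Gamma^\vee_+\ct\cdots\ct\Gamma^\vee_+\ct\C.$$
Let $C(E)$ be the total complex, with the cup product. Its differential is $\delta+d$, where $\delta$ is the cosimplicial coboundary. We put $C=C(\C)$.

\begin{pro}\label{pro:cobar}
The inclusions $\daleth\to C(\Omega)\leftarrow C$ are homomorphisms of filtered differential algebras. They induce isomorphisms on the cohomology of the associated graded complexes. Hence $H(\daleth)\cong H(C)$ as filtered algebras.
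\end{pro}

\begin{proof}
We have $\gr C(\Omega)=C(\Omega_0)$. The complex $\Omega_0$ is acyclic in each positive weight, and $\ct$ is exact. Filtering by $p$, we see that $\gr C\to C(\Omega_0)$ is a quasi-isomorphism.

We next show that $\Omega_0$ is cofree. Let $\Omega_{0,k}$ be the space of elements whose coaction has a second leg of degree at most $k$, and let $\mathfrak h=\Omega_{0,0}$. By coassociativity, the component of degree $k$ of the coaction embeds $\Omega_{0,k}/\Omega_{0,k-1}$ into
$$\mathfrak h\ct\Gamma^{\vee k}\cong\mathfrak h\otimes\Lambda^k.$$
This emb is onto, since it sends $\varphi\vartheta_1\cdots\vartheta_k$ to $\varphi\otimes\vartheta_1\cdots\vartheta_k$ for $\varphi\in\mathfrak h$. Choose a graded $\A$-colinear projection $\Omega_0\to\mathfrak h$. Composing it with the coaction gives a map of comodules $\Omega_0\to\mathfrak h\ct\Gamma^\vee$. It is bijective on the quotients just considered, and so it is bijective.

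For a cofree comodule, the counit of the first factor $\Gamma^\vee$ is an extra codegeneracy. Therefore $(C(\Omega_0),\delta)$ is exact for $p>0$, and its cohomology for $p=0$ is the algebra $\daleth_0$ of coinvariants of $\Omega_0$. Thus $\daleth_0\to C(\Omega_0)$ is a quasi-isomorphism.

It remains to see that $\gr\daleth=\daleth_0$. Let $x\in\daleth_0$ have weight $n$. In $C(\Omega)$ the element $\delta x$ is a $\delta$-cocycle in $F^{n+1}$. By exactness for $p=1$, its leading term can be removed by adding to $x$ a term of higher weight. After finitely many steps we reach an element of $\daleth$ with leading term $x$.
\end{proof}

\subsection{Explicit Formulas}

For a right comodule $M$, the map $m\otimes\alpha\mapsto m^{(0)}\otimes m^{(1)}\alpha$ identifies $M\otimes\Lambda_+$ with $M\ct\Gamma^\vee_+$. Its inverse is induced by $r(a\alpha)=\epsilon(a)\alpha$. By iteration,
$$C=\bigoplus_\lambda C_\lambda,\qquad C_\lambda=(\Lambda^{n_1}\otimes\cdots\otimes\Lambda^{n_p})^G.$$
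Here $\lambda=(n_1,\dots,n_p)$ runs over all finite sequences of positive integers, including the empty one. The summand $C_\lambda$ has weight $n=\sum n_j$ and degree $n+p$. In particular $C$ is finite-dimensional in each degree.

For $a\in\A$ and $\alpha\in\Lambda$ we have
$$r(\alpha a)=\alpha\circ a,\qquad r(\theta a\alpha)=(\theta\circ a)\alpha,\qquad r(a\alpha\theta)=\epsilon(a)\alpha\theta.$$
The first identity shows that $(r\otimes r)\phi$ is the coproduct of $\Lambda$ with components $A_{kl}$. The other two determine $d$. Put $m_j=\sum_{i<j}(n_i+1)$. With the usual signs of the cobar construction, the two differentials are the restrictions to invariant tensors of
\begin{align}
\delta(\alpha_1\otimes\cdots\otimes\alpha_p)&=\sum_j\sum_{\substack{k+l=n_j\\k,l>0}}(-1)^{m_j+k}\,\alpha_1\otimes\cdots\otimes A_{kl}(\alpha_j)\otimes\cdots\otimes\alpha_p,\label{delta}\\
d&=\sum_j(-1)^{m_j}\bigl(b_j-(-1)^{n_j}t_j\bigr).\label{d}
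\end{align}
The operator $t_j$ replaces $\alpha_j$ by $\alpha_j\theta$. The operator $b_j$ is
$$b_j(\alpha_1\otimes\cdots\otimes\alpha_p)=\alpha_1^{(0)}\otimes\cdots\otimes\alpha_{j-1}^{(0)}\otimes\bigl(\theta\circ(\alpha_1^{(1)}\cdots\alpha_{j-1}^{(1)})\bigr)\alpha_j\otimes\cdots\otimes\alpha_p.$$
Thus $b_j$ places $\theta$ at the far left and braids it through the first $j-1$ blocks.

The operator $\delta$ preserves the weight, and $d$ raises it by one. Changing $d$ by signs that depend only on the weight gives an isomorphic filtered complex. The first term of the spectral sequence of $F$ is
$$H(C,\delta)=\Cotor_\Lambda(\C,\C)^G.$$

\begin{lem}\label{lem:twist}
The full twist $\tau_n\in B_n$ acts trivially on $L_n$.
\end{lem}

\begin{proof}
For a Yetter--Drinfeld module $M$, let $\nu_M(m)=m^{(0)}\circ\kappa(m^{(1)})$ be the Drinfeld operator. It follows from \eqref{YD} that
$$\nu_M(m\circ a)=\nu_M(m)\circ\kappa^2(a),\qquad \sigma^2\nu_{M\otimes M'}=\nu_M\otimes\nu_{M'}.$$
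The second identity gives $\tau_n\nu_{V^{\otimes n}}=\nu_V^{\otimes n}$.

By \cite{W1} there is a character $f$ of $\A$ with $\kappa^2(a)=f(\kappa(a^{(1)}))a^{(2)}f(a^{(3)})$. Both $\nu_V$ and $(\id\otimes f)\varpi$ send $\theta\circ a$ to $\theta\circ\kappa^2(a)$. The elements $\theta\circ a$ span $V$, because $\pi$ is onto. Hence $\nu_V^{\otimes n}=(\id\otimes f)\varpi$ on $V^{\otimes n}$. Both this operator and $\nu_{V^{\otimes n}}$ fix every invariant tensor.
\end{proof}

\section{The Geometric Model}

We regard $X_n\cong\C^n$ as the space of effective divisors of degree $n$ on $\C$. Let $U_n\subset X_n$ be the set of reduced divisors. The points of a reduced divisor are ordered by their real parts, and from bottom to top when the real parts agree.

Let $\cV_n$ be the local system on $U_n$ with fibre $V^{\otimes n}$, the factors being attached to the points in this order. A counterclockwise exchange of two neighbouring points acts by $\sigma$. So $\sigma$ is applied when a point passes below another one from left to right, or above it from right to left. The local system $\cL_n=\cV_n^G$ is a direct summand of $\cV_n$.

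We denote by $\cI(\cV_n)$ and $\cI_n=\cI(\cL_n)$ the intersection complexes on $X_n$ \cite{BBD}. They are normalized to restrict to the given local system in degree $0$. Thus $\cI_n[n]$ is perverse and $\IH^k_c(X_n,\cL_n)=H^k_c(X_n,\cI_n)$. We use the following standard properties.

\smallskip
(a) On a multiplicity stratum of codimension $c>0$, the cohomology sheaves of an intersection complex are locally constant and vanish in degrees $\geq c$.

(b) On $\C^m$, $m>0$, the local cohomology of an intersection complex at the origin vanishes in degrees $\leq m$, and its stalk vanishes in degrees $\geq m$.

(c) For a complex on $\C^m$ that is locally constant along the orbits of a contracting action of $\mathbb R_+$, the cohomology is the stalk at the origin. The cohomology with compact supports is the local cohomology at the origin.

\subsection{A Single Symmetric Power}

For $\lambda=(n_1,\dots,n_p)$ of weight $n$, let $Y_\lambda\subset X_n$ consist of the divisors lying on $p$ vertical lines $x_1<\dots<x_p$, with degree $n_j$ on the $j$-th line. The set $e_\lambda=Y_\lambda\cap U_n$ is an open cell of dimension $n+p$. Let $y_{j1}<\dots<y_{jn_j}$ be the heights of the points on the $j$-th line. We orient $e_\lambda$ by the coordinates
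$$x_1,y_{11},\dots,y_{1n_1},\ x_2,y_{21},\dots,y_{2n_2},\ \dots.$$
Then $H^{n+p}_c(e_\lambda,\cV_n)=V^{\otimes n}$.

The cells of dimension $n+p+1$ adjacent to $e_\lambda$ in $U_n$ arise by splitting one line into two. Suppose that $k$ points of the $j$-th line go to the left and the others go to the right. The incidence number is $(-1)^{m_j+k}$ times the sign of the resulting permutation. Each crossing takes a lower point to the right of a higher one, so the parallel transport is the positive braid of this permutation. Hence the cellular coboundary of $\cV_n$ is given by formula \eqref{delta}, applied to tensors.

\begin{lem}[cf.\ \cite{KS}]\label{lem:KS}
The group $H^k_c(Y_\lambda,\cI(\cV_n))$ vanishes for $k\neq n+p$. The natural map
$$V^{\otimes n}=H_c^{n+p}(e_\lambda,\cV_n)\longrightarrow H^{n+p}_c(Y_\lambda,\cI(\cV_n))$$
identifies the target with $\Lambda^{n_1}\otimes\cdots\otimes\Lambda^{n_p}$.
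\end{lem}

\begin{proof}
We argue by induction on $n$, the cases $n\leq1$ being clear.

Let $p\geq2$. Near $Y_\lambda$, the space $X_n$ and its local system are the products of those for $n_1,\dots,n_p$. The intersection complexes are invariant under translations, and the positions $x_1<\dots<x_p$ range over a cell. So the statement follows from the K\"unneth formula.

Let $\lambda=(n)$ with $n\geq2$, and write $Y=Y_\lambda$. The divisors in $Y$ with $s<n$ distinct points form cells of dimension $s+1$, lying in strata of codimension $n-s$. By (a), $H_c^k(Y\setminus e_\lambda)=0$ for $k>n$. Hence $H^k_c(Y)=0$ for $k>n+1$, and $V^{\otimes n}\to H_c^{n+1}(Y)$ is onto.

Write $X_n=\C\times X_n'$, where $X_n'\cong\C^{n-1}$ consists of the divisors with barycentre $0$. By (b) and (c), $H^k_c(X_n)=H_c^{k-2}(X_n')$ vanishes for $k\leq n+1$. The open set $X_n\setminus Y$ is the union of the $Y_\mu$ with at least two lines. By the case already treated, its groups $H_c^k$ vanish for $k\leq n+1$, and its group $H^{n+2}_c$ embeds into $\bigoplus_{0<k<n}\Lambda^k\otimes\Lambda^{n-k}$.

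The long exact sequence of the closed set $Y\subset X_n$ now gives $H^k_c(Y)=0$ for $k\leq n$. It also shows that $H^{n+1}_c(Y)$ embeds into $\bigoplus\Lambda^k\otimes\Lambda^{n-k}$. By naturality, the composite map from $V^{\otimes n}$ has components $\pm A_{k,n-k}$. Each of them has kernel $\ker A_n$, since $A_n=(A_k\otimes A_{n-k})A_{k,n-k}$.
\end{proof}

We pass to invariants and filter $X_n$ by the number of lines. This gives $H_c^{n+p}(Y_\lambda,\cI_n)=C_\lambda$ and
\begin{equation}\label{E1}
H^k(\gr^nC,\delta)=\IH^k_c(X_n,\cL_n).
\end{equation}

\subsection{Gluing at Infinity}

Fix $N$ and write $\PP^N=\Sym^N\PP^1$. We embed $X_n$ into $\PP^N$ by $D\mapsto D+(N-n)\infty$. Then $\PP^N=X_0\cup\dots\cup X_N$, and the closure of $X_n$ is $\PP^n$. Let $\cJ^n$ be the extension of $\cI_n$ by zero to $\PP^N$. The complex $\cJ^n[n]$ is perverse, because $X_n$ is affine.

Let $O_{n,k}\subset\PP^{n+k}$ be the set of divisors $D+D'$ with $D\in X_n$, $D'\in\Sym^k\PP^1$, and $|z|<|z'|$ for all $z\in D\cup\{0\}$ and $z'\in D'$. It is an open neighbourhood of $X_n$ in $\PP^{n+k}$, and it is biholomorphic to an open subset of $X_n\times\Sym^k\PP^1$. Let $\cR$ be the pull-back of $\cI_n$ to $O_{n,k}$. For $0\leq i\leq k$, let $\cR^i$ be the extension by zero of the restriction of $\cR$ to $O_{n,k}\cap X_{n+i}$. This stratification gives connecting morphisms $\cR^i\to\cR^{i+1}[1]$, and two consecutive ones compose to zero.

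At a base point where $D'$ lies to the right of $D$, consider the map
$$L_n\to L_{n+i},\qquad x\mapsto x\otimes\theta^{\otimes i}.$$
The fundamental group of $O_{n,k}\cap U_{n+i}$ is generated by the braids of $D$, the exchanges of the outer points, and a loop of one outer point around $D$. By \eqref{theta}, the last two kinds of generators fix $x\otimes\theta^{\otimes i}$. So our map is a morphism of local systems, from the pull-back of $\cL_n$ to $\cL_{n+i}$.

On $O_{n,k}\cap X_{n+i}$ the complex $\cR$ is the intersection complex of the pull-back of $\cL_n$. By functoriality of intersection complexes, we obtain morphisms
$$\iota_i\colon\cR^i\to\cJ^{n+i}|_{O_{n,k}},\qquad \iota_0=\id.$$
For $k=1$, we compose $\cR^0\to\cR^1[1]$ with $\iota_1$. By adjunction, the result extends uniquely to a morphism
$$\partial_n\colon\cJ^n\to\cJ^{n+1}[1].$$

\begin{lem}
We have $\partial_{n+1}\partial_n=0$.
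\end{lem}

\begin{proof}
By adjunction it suffices to work on $O_{n,2}$. There $\partial_n$ is the composite of $\cR^0\to\cR^1[1]$ with $\iota_1$. We claim that $\partial_{n+1}\iota_1$ is the composite of $\cR^1\to\cR^2[1]$ with $\iota_2$. The lemma follows from this, because $\cR^0\to\cR^2[2]$ is zero.

Again by adjunction, the claim may be checked on $O_{n,2}\cap O_{n+1,1}$, which is an open set containing the stratum $O_{n,2}\cap X_{n+1}$. On this set the two outer points have different absolute values. The morphism $\iota_2$ is the pull-back of $\iota_1$, followed by the insertion of $\theta$ that defines $\partial_{n+1}$. Indeed, this holds for the local systems, and hence for their intersection complexes. The claim is now the naturality of connecting morphisms.
\end{proof}

We have obtained a complex of perverse sheaves
$$\cJ^0\to\cJ^1[1]\to\cJ^2[2]\to\dots\to\cJ^N[N].$$
Let $T=\C^*$ act on $\PP^N$ through its action on the plane. An orbit of the unit circle in $U_n$ represents the full twist. By Lemma~\ref{lem:twist}, all $\cL_n$ and $\cJ^n$ are $T$-equivariant. Since $T$ is connected, every morphism between equivariant perverse sheaves is equivariant. So our complex lies in the heart of the equivariant derived category $D^b_T(\PP^N)$ of \cite{BL}.

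We define objects $\cK^n$ of $D^b_T(\PP^N)$ by descending induction, starting from $\cK^N=\cJ^N$. Suppose that $\cK^{n+1}$ lies in perverse degrees $\geq n+1$, and that its perverse cohomology in degree $n+1$ is $\ker\partial_{n+1}$. Here $\partial_N=0$. Then $\partial_n$ defines a morphism $\cJ^n\to\cK^{n+1}[1]$. We complete it to a distinguished triangle
\begin{equation}\label{tri}
\cK^{n+1}\to\cK^n\to\cJ^n\to\cK^{n+1}[1].
\end{equation}
The long exact sequence of perverse cohomology shows that $\cK^n$ satisfies the inductive hypothesis.

Put $\cK=\cK^0$. Its restriction to $X_n$ is $\cI_n$. Its restriction to $X_n\cup X_{n+1}$ is the extension of $\cJ^n$ by $\cJ^{n+1}$ with connecting morphism $\partial_n$.

\begin{pro}\label{pro:model}
We have $H^k(\PP^N,\cK)\cong H^k(C/F^{N+1}C)$ for all $k$.
\end{pro}

\begin{proof}
Let $Z_k\subset\PP^N$ be the union of the $Y_\lambda$ with $n+p\leq k$. Under passage to a limit, neither the number of finite points nor the number of lines can increase. Therefore $Z_k$ is closed, and the $Y_\lambda$ with $n+p=k$ are open and closed in $Z_k\setminus Z_{k-1}$.

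By Lemma~\ref{lem:KS}, the cohomology $H_c(Z_k\setminus Z_{k-1},\cK)$ is concentrated in degree $k$. So $H(\PP^N,\cK)$ is computed by a cellular complex with underlying space $\bigoplus_{n\leq N}C_\lambda$. Its differential has only components of the types $(n,p)\to(n,p+1)$ and $(n,p)\to(n+1,p)$. We have seen that the first one is $\delta$.

The second one depends only on the restriction of $\cK$ to $X_n\cup X_{n+1}$. Repeat the construction of $\partial_n$ with the extensions by zero of $\cL_n$ and $\cL_{n+1}$ in place of the intersection complexes. The resulting extension is an ordinary sheaf $\mathcal F$ on $X_n\cup X_{n+1}$. It equals $\cL_n$ on $U_n$, equals $\cL_{n+1}$ on $U_{n+1}$, and vanishes elsewhere. Its generization map from $U_n$ to $U_{n+1}$ is $x\mapsto x\otimes\theta$.

The canonical morphisms from the extensions by zero to the intersection complexes commute with the two versions of $\partial_n$. Hence they extend to a morphism $\mathcal F\to\cK|_{X_n\cup X_{n+1}}$. By Lemma~\ref{lem:KS}, this morphism induces the quotient maps $L_n\to C_\lambda$ on cellular cochains. It therefore suffices to compute the cellular coboundary of $\mathcal F$.

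The cells with $n+1$ points and $p$ lines that are adjacent to $e_\lambda$ are obtained by adding a point to one of the lines, say the $j$-th. Such a cell approaches $e_\lambda$ along two sheets, on which the new point escapes upwards or downwards.

On the upper sheet the new height has $m_j+1+n_j$ coordinates before it, so the incidence number is $-(-1)^{m_j+n_j}$. To find the generization map, move the outer point from the far right to the top of the $j$-th line, passing above the later lines. By \eqref{theta} this only moves $\theta$ past the other factors, and we obtain $t_j$.

On the lower sheet the new height has $m_j+1$ coordinates before it and tends to $-\infty$, so the incidence number is $(-1)^{m_j}$. Move the outer point above all lines to the far left, which gives $\theta\otimes x$. Then move it below the first $j-1$ lines to the foot of the $j$-th. This braids $\theta$ through the first $j-1$ blocks, and we obtain $b_j$.

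The sum of these contributions is \eqref{d}. The sign conventions for connecting morphisms can only change it by a sign depending on $n$, which is immaterial.
\end{proof}

\section{The Degeneration Theorem}

From now on we use condition (S), through the following form of the hard Lefschetz theorem. Let $\mathcal P$ be a semisimple perverse sheaf on a complex projective variety, and let $u$ be an ample class. Then $u^k\colon H^{-k}(\mathcal P)\to H^k(\mathcal P)$ is bijective for all $k\geq0$. This is proved in \cite{BBD} for sheaves of geometric origin, which suffices for finite groups, and in \cite{Mo} in general.

We write $H_T(\mathrm{pt})=\C[u]$. For an equivariant complex there is the Gysin sequence
$$H_T^{k-2}\xrightarrow{\ u\ }H_T^k\longrightarrow H^k\longrightarrow H_T^{k-1}\xrightarrow{\ u\ }H_T^{k+1}.$$
It shows that $H_T$ is a free $\C[u]$-module if and only if $H_T\to H$ is onto. In that case $H=H_T/uH_T$.

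\begin{lem}\label{lem:free}
The $\C[u]$-module $H_T(\PP^N,\cJ^n)$ is free.
\end{lem}

\begin{proof}
We may assume $n\geq1$. An object of $D^b_T(\mathrm{pt})$ has free cohomology exactly when it is a sum of shifts of the constant object \cite{BL}, and this property is preserved by duality. The module in question is the equivariant cohomology of $\cI_n$ with compact supports. By Verdier duality, it suffices to prove that $H_T(X_n,\cI(\cL_n^*))$ is free.

Pull $\cL_n^*$ back along the finite equivariant map $\C^n\to X_n$ that forgets the order of the points. It remains semisimple, since the pure braid group is normal in $B_n$. Let $\mathcal Q$ be the intersection complex of this pull-back. The complex $\cI(\cL_n^*)$ is an equivariant direct summand of the direct image of $\mathcal Q$. So it suffices to show that $H_T(\C^n,\mathcal Q)\to H(\C^n,\mathcal Q)$ is onto.

The group $T$ acts freely on $\C^n\setminus0$. The equivariant cohomology of this set is the intersection cohomology of $\PP^{n-1}$ with coefficients in a semisimple local system, and $u$ acts as the hyperplane class, up to sign. By the hard Lefschetz theorem, $u$ is injective in degrees $\leq n-2$. By the Gysin sequence, the map
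$$H^k_T(\C^n\setminus0,\mathcal Q)\to H^k(\C^n\setminus0,\mathcal Q)$$
is onto for $k\leq n-1$. By (b), in these degrees neither group changes when the origin is put back. By (b) and (c), $H^k(\C^n,\mathcal Q)=0$ for $k\geq n$.
\end{proof}

\begin{pro}\label{pro:perfect}
We have $\dim H^k(\PP^N,\cK)=\sum_{n\leq N}\dim\IH^k_c(X_n,\cL_n)$.
\end{pro}

\begin{proof}
Consider the connecting homomorphism of the triangle \eqref{tri},
$$\beta\colon H_T(\PP^N,\cJ^n)\to H_T(\PP^N,\cK^{n+1}).$$
By the localization theorem \cite{GKM}, once $u$ is inverted, the equivariant cohomology of any object of $D^b_T(\PP^N)$ equals that of its restriction to the fixed points. The fixed points are the divisors $m\cdot0+(N-m)\infty$, one in each $X_m$. The stalk of $\cJ^n$ at such a point vanishes unless $m=n$. The stalk of $\cK^{n+1}$ vanishes unless $m>n$. Hence $\beta$ becomes zero when $u$ is inverted.

Assume by descending induction that $H_T(\PP^N,\cK^{n+1})$ is free. It has no torsion, so $\beta=0$. By Lemma~\ref{lem:free}, $H_T(\PP^N,\cK^n)$ is an extension of two free modules, and is therefore their direct sum. It follows that $H_T(\PP^N,\cK)\cong\bigoplus_nH_T(\PP^N,\cJ^n)$ as graded modules. We conclude by reducing modulo $u$.
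\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a compact matrix quantum group, with a finite-dimensional bicovariant calculus satisfying \textup{(I)} and \textup{(S)}. Let the higher-order calculus be $\Gamma^\vee$. Then the spectral sequence of the weight filtration of $\daleth$ degenerates at its first term, and
$$F^nH^k(\daleth)/F^{n+1}H^k(\daleth)\cong\IH^k_c(X_n,\cL_n)$$
for all $n$ and $k$. Moreover $\gr H(\daleth)\cong\Cotor_\Lambda(\C,\C)^G$ as bigraded algebras.
\end{thm}

\begin{proof}
By Proposition~\ref{pro:cobar} we may replace $\daleth$ by $C$. Take $N>k$. The subcomplex $F^{N+1}C$ lies in degrees $\geq N+2$, so $H^k(C)=H^k(C/F^{N+1}C)$. Propositions~\ref{pro:model} and~\ref{pro:perfect}, together with \eqref{E1}, give
$$\dim H^k(C)=\sum_n\dim H^k(\gr^nC,\delta).$$
All these dimensions are finite. Hence every further differential of the spectral sequence vanishes. The spectral sequence is multiplicative, which gives the last statement.
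\end{proof}

For $n\geq2$, only the degrees $n+2\leq k\leq2n$ contribute, by the proof of Lemma~\ref{lem:KS}. The weights $0$ and $1$ contribute $\C$ in degree $0$ and $V^G$ in degree $2$. In the top degree we have
\begin{equation}\label{top}
\IH_c^{2n}(X_n,\cL_n)=L_n\Big/\sum_i(1-\sigma_i)L_n.
\end{equation}
This is the component of degree $n$ of the algebra $I(\Sigma)$ of braided invariant polynomials of \cite{D}.

\section{Finite Structure Groups}

Let $G$ be a finite group. The bicovariant calculi on $G$ correspond to the conjugation-invariant subsets $Q\subset G\setminus\{1\}$. The space $V$ has a basis $\vartheta_x$, $x\in Q$, on which $G$ acts by conjugation, and
$$\vartheta_x\circ a=a(x)\vartheta_x,\qquad\sigma(\vartheta_x\otimes\vartheta_y)=\vartheta_{xyx^{-1}}\otimes\vartheta_x.$$
Condition (I) holds with $\theta=\sum_x\vartheta_x$. The space $L_n$ is the permutation representation of $B_n$ on $Q^n/G$, so (S) holds as well.

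The covering of $U_n$ with fibre $Q^n/G$ is the Hurwitz space of $G$-coverings of the plane with $n$ branch points and local monodromies in $Q$. Let $\mathcal H_n$ be the normalization of $X_n$ in this covering. Direct image under a finite surjective map preserves intersection complexes. Theorem~\ref{thm:main} therefore takes the following form.

\begin{thm}\label{thm:hur}
For every finite group and every bicovariant calculus on it,
$$H^k(\daleth)\cong\bigoplus_n\IH^k_c(\mathcal H_n).\qed$$
\end{thm}

\subsection{Calculi of Finite Dimension}

We need the analogue of the classical theorems of Hopf and Borel. In the next lemma $G$ may be a quantum group.

\begin{lem}\label{lem:borel}
Suppose that $H^0(G)=\C$ and that $\Lambda$ is finite-dimensional. Then $H(G)$ is an exterior algebra on generators of odd degrees $2r_i-1$, and $H(\daleth)$ is a polynomial algebra on generators of degrees $2r_i$. If $G$ is a finite group, then $\sum(2r_i-1)$ equals the top degree of $\Lambda$.
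\end{lem}

\begin{proof}
The cohomology $K=H(G)$ is a connected graded Hopf algebra. The left and right coactions of $\A$ on $K$ factor through $H^0(G)=\C$, so they are trivial. Hence $K=H(\Lambda,d)$ is finite-dimensional.

A non-zero primitive element of even degree generates a polynomial algebra. Thus all primitive elements of $K$ and of $K^*$ are odd, and so both algebras are generated by odd elements. A non-zero graded commutator of two generators, of least possible degree, would be primitive and even. Therefore $K$ and $K^*$ are graded commutative. By the Hopf--Samelson theorem \cite{MM}, $K$ is the exterior algebra on its primitive elements.

Now filter $C$ by $p$. Since $\ct$ is exact and the coactions on $K$ are trivial, the first term of this spectral sequence is the normalized cobar complex of $K$. The second term is $\Cotor_K(\C,\C)$, a polynomial algebra on generators of degrees $2r_i$. It is even, so the sequence degenerates.

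The full cobar construction of $\Gamma^\vee$ contains $C$ and has the same first term, so it has the same cohomology. This cohomology is graded commutative, because $\Gamma^\vee$ is a bialgebra \cite{Kad}. A commutative algebra whose associated graded algebra is polynomial is itself polynomial.

Finally, let $G$ be finite. Then $\Gamma^\vee$ is a finite-dimensional graded Hopf algebra. By the Larson--Sweedler theorem it has a left invariant functional $\int$, unique up to a scalar, and the form $\int ab$ is non-degenerate. By uniqueness $\int$ is homogeneous, and by non-degeneracy it is supported in the top degree. Since $d$ is a coderivation with $d1=0$, the functional $\int\circ\,d$ is also left invariant. It has a different degree, so it vanishes. Hence $K$ is non-zero in the top degree.
\end{proof}

\subsection{Symmetric Groups}

Let $G=S_m$ and let $Q$ be the class of transpositions. For $m=3,4,5$ the algebra $\Lambda$ is quadratic, with top degree $4$, $12$, $40$ respectively \cite{FK,MS,GG,Maj}. For $m=5$ this rests on a published computer calculation. For $m\geq6$ the algebra $\Lambda$ is infinite-dimensional \cite{AAHLRV}.

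\begin{thm}\label{thm:sym}
For $m=3,4,5$, the de Rham cohomology $H(S_m)$ is an exterior algebra and $H(\daleth)$ is a polynomial algebra. Their generators have the following degrees.
$$\begin{array}{c|l|l}
m&H(S_m)&H(\daleth)\\ \hline
3&1,3&2,4\\
4&1,3,3,5&2,4,4,6\\
5&1,3,3,5,5,7,7,9&2,4,4,6,6,8,8,10
\end{array}$$
In particular the spaces $\mathcal H_n$ have no intersection cohomology in odd degrees, and $\sum_{n,k}\dim\IH^k_c(\mathcal H_n)\,t^k=\prod_i(1-t^{2r_i})^{-1}$, with the degrees $2r_i$ of the last column.
\end{thm}

\begin{proof}
The set $Q$ generates $G$, so Lemma~\ref{lem:borel} applies. It remains to find the $r_i$. By Theorem~\ref{thm:main}, the dimension of $H^k(\daleth)$ is the sum, over $n+p=k$, of the dimensions of the parts of weight $n$ in $\Cotor^p_\Lambda(\C,\C)^G$.

The graded dual of $\Lambda$ is the opposite algebra of $\Lambda$, and so it is quadratic. Hence the terms with $p\leq2$ vanish unless $n=p$. By \eqref{top}, the term with $n=p$ has dimension $h_n$, the number of orbits of $B_n\times G$ on $Q^n$. Therefore
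$$\dim H^2=h_1,\quad\dim H^4=h_2,\quad\dim H^6=h_3,\quad\dim H^8=h_4+v,$$
where $v\geq0$ is the dimension of the term $(n,p)=(5,3)$.

By the theorem of Clebsch and Hurwitz in the form of \cite{Kl}, the $n$-tuples of transpositions that generate $S_e$ and have a given product form at most one braid orbit. For $e\geq2$ and a product with $\ell$ cycles, such tuples exist exactly when $n=e+\ell-2+2g$ with $g\geq0$. Transpositions in different blocks commute. Sorting the orbits by the sizes of the non-trivial blocks of the subgroup generated, we obtain the following numbers.
$$\begin{array}{c|cccccc}
\text{blocks}&2&3&4&2+2&5&2+3\\ \hline
n=1&1&0&0&0&0&0\\
n=2&1&1&0&1&0&0\\
n=3&1&1&1&1&0&1\\
n=4&1&2&2&2&1&2
\end{array}$$

For $m=3$ we have $(h_1,h_2)=(1,2)$. This gives generators of degrees $2$ and $4$. Since $1+3=4$ is the top degree, there are no others.

For $m=4$ we have $(h_1,h_2,h_3)=(1,3,4)$. This gives generators of degrees $2,4,4,6$. Since $1+3+3+5=12$, there are no others.

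For $m=5$ we have $(h_1,\dots,h_4)=(1,3,5,10)$. This gives generators of degrees $2,4,4,6,6$. They have $8$ monomials of degree $8$, so there are $2+v$ generators of degree $8$. The generators found so far contribute $31+7v$ to the top degree $40$. Each further generator contributes at least $9$. Hence $v=0$, and there is exactly one further generator, of degree $10$.
\end{proof}

For $m=3$ this agrees with \cite{MR}. For $m=4$ there is an independent check. Chang \cite{Ch} obtained the bigraded Poincar\'e series of the invariant cohomology of the Nichols algebra from Igusa's zeta function. When both of its variables are set equal to $t$, it simplifies to $(1-t^2)^{-1}(1-t^4)^{-2}(1-t^6)^{-1}$, as required.

\section{Concluding Examples \& Remarks}

\noindent{\it Classes of Dimension Five}

\medskip
The bounds following Theorem~\ref{thm:main} show that $H^1(\daleth)=H^3(\daleth)=0$, and that only $n=3$ contributes to $H^5(\daleth)$. By Lemma~\ref{lem:twist}, $L_3$ is a representation of $B_3/\langle\tau_3\rangle=PSL_2(\mathbb Z)$. Let $s=\sigma_1\sigma_2\sigma_1$ and $t=\sigma_1\sigma_2$ be the generators of orders $2$ and $3$.

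\begin{pro}\label{pro:five}
Under \textup{(I)} and \textup{(S)}, the space $H^5(\daleth)$ is isomorphic to the parabolic cohomology $H^1_{par}(PSL_2(\mathbb Z),L_3)$. For every subrepresentation $L\subset L_3$,
\begin{equation}\label{h1}
\dim H^1_{par}(PSL_2(\mathbb Z),L)=\dim L-\dim L^{s}-\dim L^{t}-\dim L^{\sigma_1}+2\dim L^{B_3}.
\end{equation}
\end{pro}

\begin{proof}
The space $\IH^5_c(X_3,\cL_3)$ is dual to $\IH^1(X_3',\cL_3^*)=\IH^1(X_3'\setminus0,\cL_3^*)$, where $X_3'$ is the plane of polynomials $z^3+az+b$. The quotient $(X_3'\setminus0)/T$ is the compact modular curve $\PP^1$. It has two orbifold points and one cusp, with monodromies $s$, $t$ and $\sigma_1$.

Let $j$ be the inclusion of the complement of these three points. By semisimplicity, $u\colon H^0(\PP^1,j_*\cL_3^*)\to H^2(\PP^1,j_*\cL_3^*)$ is bijective. The Gysin sequence then gives $\IH^1(X_3'\setminus0,\cL_3^*)=H^1(\PP^1,j_*\cL_3^*)$. The dual space is $H^1(\PP^1,j_*\cL_3)$, which is the parabolic cohomology. Formula \eqref{h1} expresses the Euler characteristic of $j_*L$.
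\end{proof}

Let $G$ be the dihedral group of order $2\ell$, where $\ell\geq5$ is prime, and let $Q\cong\mathbb F_\ell$ be the class of reflections. The differences $(a-b,b-c)$ identify $Q^3/G$ with $\mathbb F_\ell^2/\pm1$. The generators of $B_3$ act on them as the two elementary matrices. The non-zero vectors form a single orbit, which corresponds to the modular curve $X_1(\ell)$. Therefore
$$H^5(\daleth)\cong H^1\bigl(X_1(\ell),\C\bigr),\qquad\dim H^5(\daleth)=\frac{(\ell-5)(\ell-7)}{12}.$$
So the five-dimensional characteristic classes are the cusp forms of weight two for $\Gamma_1(\ell)$ and their conjugates. They first appear for $\ell=11$.

\medskip
\noindent{\it Drinfeld--Jimbo Groups}

\medskip
Let $G_q$, $0<q<1$, be the deformation of a simply connected compact simple Lie group. Let $W$ be a non-trivial irreducible representation, and let $c$ be the braiding of $W\otimes W$. There is an inner bicovariant calculus with $V=W^*\otimes W$, see \cite{Ju} and \cite[Ch.~14]{KlS}. Its Yetter--Drinfeld structure uses the braiding of the representation category on $W$ and the inverse braiding on $W^*$.

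Consequently $L_n\cong\End_G(W^{\otimes n})$, with $\sigma_i$ acting as $f\mapsto c_ifc_{n-i}^{-1}$. Composition with the half twist turns this into the action by conjugation. The operator $c$ is self-adjoint, so $W^{\otimes n}$ is a semisimple $B_n$-module. By Chevalley's theorem on tensor products, (S) holds. Theorem~\ref{thm:main} gives
$$H^k(\daleth)\cong\bigoplus_n\bigoplus_{U}\IH^k_c\Bigl(X_n,\End\bigl(\operatorname{Hom}_G(U,W^{\otimes n})\bigr)\Bigr),$$
where $U$ runs over the irreducible representations of $G_q$.

\begin{pro}
Let $G=SU_q(2)$, $0<q<1$, and let $W$ have dimension $m\geq2$. Then
$$\dim H^5(\daleth)\geq\frac{(m-1)(m-5)}{6}.$$
In particular, there are odd-dimensional universal classes for every $m\geq6$.
\end{pro}

\begin{proof}
Let $M=\operatorname{Hom}_G(W,W^{\otimes3})$. We apply \eqref{h1} to the direct summand $L=\End(M)$ of $L_3$. Each of the $m$ irreducible components of $W\otimes W$ contributes one dimension to $M$. The eigenvalues of $c$ on these components have distinct absolute values. Thus $\dim L=m^2$ and $\dim L^{\sigma_1}=m$.

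The operators $s$ and $t$ have finite order on $L$ and depend continuously on $q\in(0,1]$. So the dimensions of their fixed spaces may be computed at $q=1$, where $M$ is a representation of $S_3$. The trace of a transposition on $M$ is $0$ or $\pm1$, because the components of $W\otimes W$ are alternately symmetric and antisymmetric. The trace of a $3$-cycle is the coefficient of the character $\chi_W(x)$ in $\chi_W(x^3)$. It is a difference of two weight multiplicities of $\chi_W(x^3)$, so it is also $0$ or $\pm1$. Hence
$$\dim L^s\leq\frac{m^2+1}{2},\qquad\dim L^t\leq\frac{m^2+2}{3},\qquad\dim L^{B_3}\geq1.$$
Substituting these bounds in \eqref{h1} gives the result.
\end{proof}

\medskip
\noindent{\it The Scope of the Theorem}

\medskip
The choice of the braided exterior algebra is essential. Take the universal first-order calculus on a non-trivial finite group, and extend it by the universal envelope $\Gamma^\wedge$ instead of $\Gamma^\vee$. Then $H(G)=\C$, and so $H(\daleth)=\C$ by \cite{D}. On the other hand $\IH^2_c(X_1,\cL_1)=V^G$ is non-zero.

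Condition (I) enters the gluing construction and Lemma~\ref{lem:twist}. Condition (S) enters the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:free}. We do not know whether the theorem remains true without them. Finally, Theorem~\ref{thm:main} determines the product of $H(\daleth)$ only up to the weight filtration. The algebra itself is determined in the situation of Lemma~\ref{lem:borel}.

\begin{thebibliography}{99}
\bibitem{AAHLRV} Andruskiewitsch N, Angiono I, Heckenberger I, Lentner S, Reiher C \& Vendramin L: {\it Higher Fomin--Kirillov algebras are infinite-dimensional}, arXiv:2610.10144
\bibitem{AB} Atiyah M F \& Bott R: {\it The Yang--Mills equations over Riemann surfaces}, Phil. Trans. Roy. Soc. London A {\bf 308} 523--615 (1983)
\bibitem{BBD} Beilinson A, Bernstein J \& Deligne P: {\it Faisceaux pervers}, Ast\'erisque {\bf 100} (1982)
\bibitem{BL} Bernstein J \& Lunts V: {\it Equivariant Sheaves and Functors}, Lecture Notes in Math. {\bf 1578} (1994)
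\bibitem{Bh} Bhargava M: {\it Higher composition laws III, IV}, Ann. of Math. {\bf 159} 1329--1360 (2004) and {\bf 167} 53--94 (2008)
\bibitem{Bott} Bott R: {\it On the Chern--Weil homomorphism and the continuous cohomology of Lie groups}, Adv. Math. {\bf 11} 289--303 (1973)
\bibitem{Ch} Chang K: {\it Hurwitz spaces, Nichols algebras, and Igusa zeta functions}, arXiv:2306.10446
\bibitem{D} \Dur\ M: {\it Characteristic classes of quantum principal bundles}, arXiv:q-alg/9507017
\bibitem{D2} \Dur\ M: {\it Quantum classifying spaces and universal quantum characteristic classes}, arXiv:q-alg/9605009
\bibitem{ETW} Ellenberg J, Tran T \& Westerland C: {\it Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541
\bibitem{FK} Fomin S \& Kirillov A N: {\it Quadratic algebras, Dunkl elements, and Schubert calculus}, Progr. Math. {\bf 172} 147--182 (1999)
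\bibitem{GG} Garc\'ia G A \& Garc\'ia Iglesias A: {\it Finite dimensional pointed Hopf algebras over $\mathbb S_4$}, Israel J. Math. {\bf 183} 417--444 (2011)
\bibitem{GKM} Goresky M, Kottwitz R \& MacPherson R: {\it Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. {\bf 131} 25--83 (1998)
\bibitem{Ju} Jur\v co B: {\it Differential calculus on quantized simple Lie groups}, Lett. Math. Phys. {\bf 22} 177--186 (1991)
\bibitem{Kad} Kadeishvili T: {\it On the cobar construction of a bialgebra}, Homology Homotopy Appl. {\bf 7} 109--122 (2005)
\bibitem{KS} Kapranov M \& Schechtman V: {\it Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. {\bf 16} (2020), arXiv:1904.09325
\bibitem{KlS} Klimyk A \& Schm\"udgen K: {\it Quantum Groups and Their Representations}, Springer (1997)
\bibitem{Kl} Kluitmann P: {\it Hurwitz action and finite quotients of braid groups}, Contemp. Math. {\bf 78} 299--325 (1988)
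\bibitem{Maj} Majid S: {\it Noncommutative differentials and Yang--Mills on permutation groups $S_N$}, Lecture Notes in Pure and Appl. Math. {\bf 239} 189--213 (2005)
\bibitem{MR} Majid S \& Raineri E: {\it Electromagnetism and gauge theory on the permutation group $S_3$}, J. Geom. Phys. {\bf 44} 129--155 (2002)
\bibitem{McD} McDuff D: {\it Configuration spaces of positive and negative particles}, Topology {\bf 14} 91--107 (1975)
\bibitem{MS} Milinski A \& Schneider H-J: {\it Pointed indecomposable Hopf algebras over Coxeter groups}, Contemp. Math. {\bf 267} 215--236 (2000)
\bibitem{MM} Milnor J \& Moore J: {\it On the structure of Hopf algebras}, Ann. of Math. {\bf 81} 211--264 (1965)
\bibitem{Mo} Mochizuki T: {\it Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules I, II}, Mem. Amer. Math. Soc. {\bf 185} (2007)
\bibitem{W1} Woronowicz S L: {\it Compact matrix pseudogroups}, Comm. Math. Phys. {\bf 111} 613--665 (1987)
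\bibitem{W2} Woronowicz S L: {\it Differential calculus on compact matrix pseudogroups (quantum groups)}, Comm. Math. Phys. {\bf 122} 125--170 (1989)
\end{thebibliography}
\end{document}
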